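\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{overview}[theorem]{Overview}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\tT}{\widetilde{\mathrm{T}}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}

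\begin{document}

\title{Hecke operators in Morava $E$-theories of arbitrary heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torii compared the Hecke operators in the Morava $E$-theories of heights $n$ and $n+1$. We carry out the comparison for all heights $n<m$ and all commutative algebras. For a $K(m)$-local commutative $E_m$-algebra $A$ and a commutative ring spectrum $R$, we let all additive power operations of height $m$ act on the cohomology theory $L_{K(n)}(R\wedge A)$. If $R$ is a $K(n)$-local $E_n$-algebra, the Hecke algebra $\mathcal{H}_m$ acts on classes from $R$ through an explicit surjection onto $\mathcal{H}_n$. The Hecke polynomials of the two heights differ by a polynomial in stable operations, and this polynomial also relates the two Rezk logarithms of $A$. We prove a comparison formula for $K(m)$-local rings which are not $E_m$-algebras as well.
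\end{abstract}

\maketitle

\section{Introduction}

Chromatic homotopy theory assembles a spectrum from its $K(n)$-localizations, and the gluing data live in $K(n)$-localizations of $K(m)$-local spectra for $n<m$. One therefore wants to know what becomes of the structure of a $K(m)$-local object at a lower height. For the cohomology of finite groups this is the subject of the character theories of Hopkins--Kuhn--Ravenel~\cite{HKR} and Stapleton~\cite{Stapleton}. Barthel--Stapleton~\cite{BS} computed the rational character of the total power operation. Power operations at two adjacent heights were studied by Torii~\cite{Torii-power} and Wu~\cite{Wu}.

Among the power operations of the Morava $E$-theory $E_n$ are the Hecke operators of Ando~\cite{Ando}, which give an action of a Hecke algebra $\cH_n$ on $E_n^0(X)$ for every space $X$ \cite[\S14]{Rezk-log}. In \cite{Torii} Torii compared these actions at adjacent heights by means of the spectrum $L_{K(n)}(E_n\wedge E_{n+1})$. He constructed an action of $\cH_{n+1}$ on its cohomology which extends the action on $E_{n+1}^0(X)$. He then showed that this action preserves $E_n^0(X)$, where it factors through a homomorphism $\cH_{n+1}\to\cH_n$.

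In this paper we allow any two heights $1\le n<m$, and we replace the two Morava $E$-theories by arbitrary algebras over them. For commutative ring spectra $R$ and $A$ we put
\[ \bB=\bB(R,A)=L_{K(n)}(R\wedge A),\qquad \bB_{n,m}=\bB(E_n,E_m), \]
and we write $\inc:R\to\bB$ and $\ch:A\to\bB$ for the canonical maps. Let $\Gamma_m$ be the ring of additive power operations of height $m$. It contains $\cH_m$.

\begin{theorem}[Theorem~\ref{thm:action}]\label{main1}
Let $A$ be a $K(m)$-local commutative $E_m$-algebra, and let $R$ be any commutative ring spectrum. Then $\Gamma_m$, and hence $\cH_m$, acts on $\bB^0(X)$, naturally in $R$, $A$ and the space $X$, and $\ch:A^0(X)\to\bB^0(X)$ is $\Gamma_m$-linear. On $\bB_{n,m}^0(X)$ the action of $\cH_m$ commutes with both extended Morava stabilizer groups.
\end{theorem}

The algebra $\cH_m$ is a polynomial ring $\bZ[T_1,\dots,T_m]$. With $T_0=1$, its Hecke polynomial is
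\[ F_m(t)=\sum_{j=0}^m(-1)^jp^{\binom j2}T_j\,t^j. \]

\begin{theorem}[Theorems~\ref{thm:comparison} and~\ref{thm:omega}]\label{main2}
Suppose in addition that $R$ is a $K(n)$-local commutative $E_n$-algebra. Then $\inc:R^0(X)\to\bB^0(X)$ is linear along the ring homomorphism $\omega:\cH_m\to\cH_n$ determined by
\[ \omega(F_m(t))=F_n(t)\prod_{i=n}^{m-1}(1-p^it). \]
The map $\omega$ is surjective, and its kernel is generated by $m-n$ elements. Moreover, $E_n^0(X)$ is an $\cH_m$-submodule of $\bB_{n,m}^0(X)$, and for $X=\CP$ its annihilator is exactly $\ker\omega$.
\end{theorem}

The case $m=n+1$, $R=E_n$, $A=E_{n+1}$ gives the three main theorems of \cite{Torii}. The next theorem compares the two heights on the whole of $\bB^0(X)$. It also compares Rezk's logarithms $\ell_h:\gl A\to L_{K(h)}A$.

\begin{theorem}[Theorems~\ref{thm:factor} and~\ref{thm:log}]\label{main3}
In the situation of Theorem~\ref{main1} there are natural maps of spectra $U_0=1,U_1,\dots,U_{m-n}:\bB\to\bB$ with the following properties.
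\begin{enumerate}
\item If $R$ is an $E_n$-algebra, then as operators on $\bB^0(X)$,
\[ F_m(t)=\Big(\sum_{j=0}^{m-n}(-1)^jp^{\binom j2}U_j\,(pt)^j\Big)\circ F_n(t). \]
\item If $R$ is the sphere spectrum, then there is a homotopy
\[ \ch\circ\ell_m\simeq\Big(\sum_{j=0}^{m-n}(-1)^jp^{\binom j2}U_j\Big)\circ\ell_n \]
of maps of spectra $\gl A\to L_{K(n)}A$.
\end{enumerate}
\end{theorem}

Part (2) computes the gluing map $L_{K(n)}\gl A\to L_{K(n)}L_{K(m)}\gl A$. For $(n,m)=(1,2)$ the operator is $1-U_1$, where $U_1$ is the Atkin operator. For topological modular forms that case is due to Goerss--Hopkins--Rezk and Ando--Hopkins--Rezk (\cite[\S6.5]{Hopkins}, \cite{AHR}; see also \cite{Wilson}). The counting identity behind part (1) is an instance of the factorizations in parabolic Hecke algebras studied by Andrianov, Gritsenko and Heyer (see \cite{Heyer}).

Finally, we remove the hypotheses that $A$ and $R$ are algebras over Morava $E$-theories. Ganter~\cite{Ganter} defined Hecke operators for every $K(h)$-local commutative ring spectrum. We write them as $\tT^{(h)}(l)$, $l\ge1$.

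\begin{theorem}[Theorem~\ref{thm:general}]\label{main4}
Let $A$ be any $K(m)$-local commutative ring spectrum, and let $R$ be any commutative ring spectrum. The operators $\tT^{(m)}(l)$ extend naturally from $A^0(X)$ to $\bB^0(X)$, and there are natural maps of spectra $U(k):\bB\to\bB$ such that
\[ \tT^{(m)}(l)=\sum_{k\mid l}k\,\tT^{(n)}(l/k)\circ U(k). \]
\end{theorem}

In this last generality we do not claim an action of the algebra $\cH_m$, nor the formula for the logarithm.

The operations in \cite{Torii} are built from the moduli problem represented by the local ring $\bB_{n,n+1}^0$. That method is not available here, since $\pi_0\bB$ is in general not determined by $\pi_0R$ and $\pi_0A$. We use equivariant norms instead. The starting point is Hill's theorem~\cite{Hill} that localization at a nonequivariant spectrum preserves norms. We combine it with a norm structure on the inflation of $R$, which exists after $K(n)$-localization by Tate vanishing. The idea of counting subgroups according to their intersection with the connected part is taken from \cite{Torii}. The maps $U_j$ are relatives of the Tate-valued Frobenius of Nikolaus--Scholze~\cite{NS}.

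\begin{overview}
In \S\ref{sec:E} we recall additive power operations and Hecke operators at a single height. In \S\ref{sec:power} we construct total power operations in $\bB$-theory. In \S\ref{sec:B} we prove Theorem~\ref{main1} and introduce connected and \'etale Hecke operators. In \S\ref{sec:comparison} we prove Theorems~\ref{main2} and~\ref{main3}, and in \S\ref{sec:general} we prove Theorem~\ref{main4}.
\end{overview}

\begin{notation}
We fix a prime $p$ and integers $1\le n<m$, and put $L=L_{K(n)}$. A commutative ring spectrum is an $E_\infty$-ring, and $\bS$ is the sphere spectrum. We abbreviate $E_m$ to $E$, so that $E^0=W(\mathbb F_{p^m})[\![u_1,\dots,u_{m-1}]\!]$, and we write $\bG$ for the $p$-divisible group of its formal group. Unlabelled tensor products are over $E^0$. The extended Morava stabilizer group of height $h$ is $\mathbb G_h$. We put $\Lambda^h=(\mathbb Q_p/\bZ_p)^h$ and $V=\Lambda^n\times0\subset\Lambda^m$. The Pontryagin dual of a finite abelian group $H$ is $H^*$. Annihilators under this duality are denoted by $\perp$.
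\end{notation}

\section{Hecke operators in Morava $E$-theory}\label{sec:E}

In this section we collect what we need about a single Morava $E$-theory. We work at height $m$, and later use the same facts at height $n$.

\subsection{Additive power operations}

By Strickland~\cite{Strickland-sym}, $E^*(B\Sigma_k)$ is even, finitely generated and free. Let $\cO_k$ be the quotient of $E^0(B\Sigma_k)$ by the transfers from the subgroups $\Sigma_i\times\Sigma_{k-i}$, $0<i<k$. It is free over $E^0$, vanishes unless $k$ is a power of $p$, and classifies subgroups of order $k$ of $\bG$.

For a $K(m)$-local commutative $E$-algebra $A$, the $k$th power operation induces a ring homomorphism $\psi_k:\pi_0A\to\cO_k\otimes\pi_0A$. A functional $\alpha:\cO_k\to E^0$ acts by $\alpha x=(\alpha\otimes1)\psi_k(x)$. Composition of operations makes
\[ \Gamma_m=\bigoplus_{k\ge1}\Hom_{E^0}(\cO_k,E^0) \]
a ring. We call a commutative $E^0$-algebra $Q$ a \emph{$\Gamma_m$-algebra} if it is given ring homomorphisms $\psi_k:Q\to\cO_k\otimes Q$ which are compatible with those of $E^0$ and make $Q$ a $\Gamma_m$-module by this formula.

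Let $s:Q\to S$ be a ring homomorphism, and let $H\le s^*\bG$ be a subgroup of order $k$, classified by $\chi_H:\cO_k\to S$. We put
\[ s/H=(\chi_H\otimes s)\circ\psi_k:Q\longrightarrow S. \]
The map $\psi_k:E^0\to\cO_k$ classifies the target of the universal isogeny, and the product of $\Gamma_m$ is dual to composition of isogenies (\cite{AHS}, \cite[Theorem~B]{Rezk-cong}). Thus
\begin{equation}\label{eq:quotient}
(s/H)^*\bG\cong s^*\bG/H,\qquad (s/H)/(H'/H)=s/H'\quad(H\le H').
\end{equation}

Suppose that $S$ is a $\mathbb Q$-algebra and that $s^*\bG$ is identified with $\Lambda^m$. Then the $\chi_H$, for the subgroups $H\le\Lambda^m$ of order $k$, form a basis of $\Hom_{E^0}(\cO_k,S)$. Each of them is a composite
\[ E^0(B\Sigma_k)\longrightarrow E^0(BH^*)\longrightarrow S. \]
The first map is restriction along the regular representation. The second, which we also call $\chi_H$, is the point of $\operatorname{Spec}E^0(BH^*)=\Hom(H,\bG)$ given by the inclusion of $H$.

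For $\gamma\in\Gamma_m$ we write $s\circ\gamma=\sum_H\gamma(s,H)\chi_H$, and call the elements $\gamma(s,H)\in S$ the \emph{weights} of $\gamma$. By \eqref{eq:quotient},
\begin{align}
s(\gamma x)&=\sum_H\gamma(s,H)\cdot(s/H)(x),\label{eq:evaluate}\\
(\gamma\delta)(s,H')&=\sum_{H\le H'}\gamma(s,H)\,\delta(s/H,H'/H).\label{eq:convolution}
\end{align}

\subsection{The Hecke algebra}

The algebra $\cH_m$ has a basis of isomorphism classes $[M]$ of finite abelian $p$-groups of rank at most $m$. The coefficient of $[M']$ in $[M][N]$ is the number of subgroups of $M'$ isomorphic to $M$ with quotient isomorphic to $N$. It is a polynomial ring on the classes $T_j=[(\bZ/p)^j]$, $1\le j\le m$ \cite[Chapter~3]{Shimura}.

The Hecke operator $\tT_M\in\Gamma_m$ is the element whose weight at $H$ is $1$ if $H\cong M$, and $0$ otherwise \cite[\S14]{Rezk-log}. By \eqref{eq:convolution}, $[M]\mapsto\tT_M$ is a ring homomorphism. The functional $\tT_M$ is $\mathbb G_m$-equivariant, because its weights depend only on the isomorphism type of $H$.

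\begin{lemma}\label{lem:faithful}
The action of $\cH_m$ on $E^0(\CP)$ is faithful.
\end{lemma}

\begin{proof}
Embed $E^0$ in an algebraically closed field $\Omega$, and let $s$ be the inclusion $E^0(\CP)=E^0[\![x]\!]\to\Omega[\![x]\!]$. The series $(s/H)(x)$ is an isogeny with kernel $H$ \cite{Ando,AHS}. It is defined over a finite local extension of $E^0$ in $\Omega$, where its Weierstrass polynomial is $\prod_{h\in H}(x-x(h))$. Hence the ring homomorphisms $s/H$ are pairwise distinct, and Dedekind's lemma shows that they are linearly independent. Now apply \eqref{eq:evaluate}.
\end{proof}

\section{Power operations in $\bB$-theory}\label{sec:power}

In this section $R$ and $A$ are arbitrary commutative ring spectra. We construct power operations with values in the spectra $L(R\wedge A^{B\Sigma_k})$.

\subsection{Localized equivariant spectra}

We identify a finite groupoid $Y$ with its classifying space, and call a faithful functor a \emph{cover}. Let $\Sp^Y$ be the product, over the components $BG$ of $Y$, of the $\infty$-categories of genuine $G$-spectra. A map $g:Y'\to Y$ has a restriction--inflation functor $g^*$, and a cover $f:Y'\to Y$ has a norm functor $f_\otimes$ \cite{HHR}. We write $\pi$ for the map from any groupoid to a point.

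Let $\Cov(Y)$ be the groupoid of covers $Z\to Y$ with $Z$ connected. Thus $\Cov(BG)=\coprod_{(K)}BW_GK$, where $K$ runs over conjugacy classes of subgroups and $W_GK$ is the Weyl group. The geometric fixed points $\Phi^ZC$ of $C\in\Sp^Y$ form a local system $\Phi C$ on $\Cov(Y)$. We have
\begin{equation}\label{eq:phi}
\Phi^{Z'}g^*C\simeq\Phi^{gZ'}C,\qquad
\Phi^Zf_\otimes C\simeq\bigwedge_{Z'\in\pi_0(Z\times_YY')}\Phi^{Z'}C,
\end{equation}
where $gZ'$ is the image of $Z'$, regarded as a cover of $Y$. These are equivalences of local systems, compatible with composition and base change. Indeed, $g^*$ and $f_\otimes$ are part of a single functor on spans of finite groupoids, which sends the span $Y\leftarrow Z\to *$ to $\Phi^Z$ \cite[\S9]{BH}.

We also write $L$ for localization of $\Sp^Y$ at $\pi^*K(n)$. Fixed points and geometric fixed points commute with smashing by inflated spectra. Hence $(LC)^K\simeq L(C^K)$, and $L$-equivalences are the maps which are $L$-equivalences on all geometric fixed points. By \eqref{eq:phi}, $g^*$ and $f_\otimes$ preserve $L$-equivalences. This is Hill's argument \cite[\S3]{Hill}.

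The following consequence of Tate vanishing is well known (cf.~\cite{Kuhn-Tate}).

\begin{lemma}\label{lem:split}
For $C',C\in\Sp^Y$, the spectrum of maps $C'\to LC$ is equivalent, via $L\Phi$, to the spectrum of maps of local systems $\Phi C'\to L\Phi C$. In particular,
\[ (LC)^G\simeq\prod_{(K)}(L\Phi^KC)^{hW_GK}. \]
\end{lemma}

\begin{proof}
Both sides take colimits in $C'$ to limits. Since $\Sp^{BG}$ is generated by dualizable objects and $\Phi$ is symmetric monoidal, it suffices to prove the displayed formula. Both sides of it are exact in $C$. By isotropy separation we may assume that the geometric fixed points of $C$ vanish outside one conjugacy class $(K)$. Then $C^G\simeq(\Phi^KC)_{hW_GK}$, and the map in question is the norm map
\[ L\big((\Phi^KC)_{hW_GK}\big)\longrightarrow(L\Phi^KC)^{hW_GK}. \]
This is an equivalence by \cite{Hovey-Sadofsky}.
\end{proof}

The factors in Lemma~\ref{lem:split} are cut out by orthogonal idempotents $e_K\in\pi_0(L\bS)^G$ with sum $1$. We write $e_1$ for the one belonging to the trivial subgroup. For a homomorphism $g:G'\to G$, \eqref{eq:phi} gives
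\begin{equation}\label{eq:idempotent}
g^*e_K=\sum_{(K'):\ g(K')\text{ conjugate to }K}e_{K'}.
\end{equation}

\subsection{Normed systems}

We need norms only up to homotopy, much as in \cite{GM} and \cite[\S4]{Ganter}.

\begin{definition}
A \emph{normed system} $C$ consists of an object $C_Y\in\Sp^Y$ for each finite groupoid $Y$, together with maps
\[ \rho_g:g^*C_Y\to C_{Y'},\qquad \mu_f:f_\otimes C_{Y'}\to C_Y \]
for all maps $g:Y'\to Y$ and all covers $f:Y'\to Y$. We require that $\rho_g$ is an equivalence when $g$ is a cover. We also require that, in the homotopy categories, these maps are compatible with identities, composition, isomorphisms of functors, and base change of covers.
\end{definition}

We write $C(Y)$ for the fixed point spectrum of $C_Y$. The covers $Y\amalg Y\to Y$ and $\emptyset\to Y$ make $\pi_0C(Y)$ a commutative ring. These rings have restrictions, transfers, and norms $N_f(x)=\mu_f\circ f_\otimes(x)$. We write $N^G$ for the norm along $*\to BG$.

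Let $Y\wr\Sigma_k=(Y^k)_{h\Sigma_k}$. Its tautological $k$-fold cover $f:Y'\to Y\wr\Sigma_k$ has an evaluation map $g:Y'\to Y$, and we define
\[ P_k=N_f\circ g^*:\pi_0C(Y)\longrightarrow\pi_0C(Y\wr\Sigma_k). \]
By composition and base change, $P_k$ is multiplicative and natural in $Y$, and
\begin{equation}\label{eq:power}
\res\,P_{i+j}(x)=P_i(x)\times P_j(x),\qquad \res\,P_{kl}(x)=P_k(P_l(x)).
\end{equation}
For the same reason, $N^G$ is the restriction of $P_{|G|}$ along the regular representation.

The norm $f_\otimes(\bS\vee\bS)$ is a wedge indexed by the subsets of a fibre of $f$. The summands for proper nonempty subsets are induced. Hence $P_k(x+y)-P_k(x)-P_k(y)$ is a sum of transfers from the groupoids $Y\wr(\Sigma_i\times\Sigma_{k-i})$, $0<i<k$.

\begin{lemma}\label{lem:systems}
\begin{enumerate}
\item The Borel complete spectra $\underline A_Y$ attached to the constant local system $A$ form a normed system. It has $\underline A(Y)=A^Y$ and the usual power operations.
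\item If $C$ and $C'$ are normed systems and $X$ is a space, then $C\wedge C'$, $C^X$ and $LC$ are normed systems.
\item The spectra $\overline R_Y=L\pi^*R$ form a normed system, in which $\Phi^Z\mu_f$ is induced by the multiplication of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map into a Borel complete spectrum is the same as a map of underlying local systems. On these, $f_\otimes$ is the fibrewise smash product, so the $E_\infty$-structure of $A$ supplies $\mu_f$ and its compatibilities.

(2) For $C\wedge C'$ we use that $g^*$ and $f_\otimes$ are symmetric monoidal. For $C^X$ we use the diagonal $\Sigma^\infty_+X\to f_\otimes\Sigma^\infty_+X$. For $LC$ the structure maps extend uniquely, because $g^*$ and $f_\otimes$ preserve $L$-equivalences. Uniqueness also gives the compatibilities.

(3) The maps $\rho_g$ are induced by $g^*\pi^*=\pi^*$. By Lemma~\ref{lem:split} and \eqref{eq:phi}, to give $\mu_f$ is to give a map of local systems
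\[ R^{\wedge\pi_0(Z\times_YY')}\longrightarrow LR\qquad(Z\in\Cov(Y)). \]
We take the multiplication. It is a map of local systems because $R$ defines a symmetric monoidal functor from finite sets to spectra.

By Lemma~\ref{lem:split}, the compatibilities can be checked after applying $L\Phi$. For covers $Y''\to Y'\to Y$, compatibility with composition is obtained by applying this functor to the maps of local systems of finite sets
\[ \pi_0(Z\times_YY'')\to\pi_0(Z\times_YY')\to *. \]
Compatibility with base change along $g:Y_1\to Y$ comes from the natural bijection $\pi_0(Z_1\times_YY')\cong\pi_0(gZ_1\times_YY')$ for $Z_1\in\Cov(Y_1)$. The remaining conditions are immediate.
\end{proof}

We now define a normed system
\[ \cB=\cB(R,A)=L(\overline R\wedge\underline A),\qquad\text{so that}\qquad \cB(Y)\simeq L(R\wedge A^Y). \]
It is natural in $R$ and $A$, and receives maps of normed systems from $\overline R$ and $\underline A$. Evaluation gives maps of normed systems
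\begin{equation}\label{eq:cotensor}
\cB(R^X,A)\longrightarrow\cB(R,A)^X\longleftarrow\cB(R,A^X).
\end{equation}
For the first map, compatibility with $\mu_f$ is again checked on geometric fixed points. There it says that the multiplication of $R^X$ is pointwise. The system $\cB^X$ gives operations
\[ P_k:\bB^0(X)\longrightarrow\pi_0\cB(B\Sigma_k)^X. \]

\begin{lemma}\label{lem:components}
Let $x\in\bB^0(X)$ and $r\in R^0(X)$.
\begin{enumerate}
\item We have $e_1\cB(BG)\simeq\bB^{BG}$, and $e_1P_k(x)$ is the power operation of the commutative ring spectrum $\bB$.
\item If $K\le\Sigma_k$ is transitive, then $x\mapsto e_KP_k(x)$ is induced by a natural map of spectra $\bB\to\cB(B\Sigma_k)$. It sends $\inc(r)$ to $e_K\cdot\inc(r)$.
\item If $q:G\to G/K$ is a quotient map of finite abelian groups, then
\[ e_KN^G(\inc(r))=e_K\,q^*N^{G/K}(\inc(r)). \]
\end{enumerate}
\end{lemma}

\begin{proof}
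(1) The factor for the trivial subgroup sees only underlying local systems. On these, $\mu_f$ is the multiplication of $R$ smashed with that of $A$.

(2) The class $P_k(x)$ is the composite of $\Sigma_k$-maps
\[ \Sigma^\infty_+X\to(\Sigma^\infty_+X)^{\wedge k}\to\bB^{\wedge k}\to\cB_{B\Sigma_k}. \]
By \eqref{eq:phi} and transitivity, $\Phi^K$ takes the first two maps to the identity and to $x$, with trivial Weyl group actions. It takes the last one to an invariant map $\bB\to L\Phi^K\cB_{B\Sigma_k}$. This gives the required map to the factor $(L\Phi^K\cB_{B\Sigma_k})^{hW_{\Sigma_k}K}$. The last assertion holds because $\Phi^K\mu_f$ is the identity for $\overline R$.

(3) We compute in $\overline R^X$. By \eqref{eq:phi}, the $K$-components of both sides are the class in $R^0(X\times B(G/K))$ obtained from $r^{\wedge G/K}$ by the multiplication $R^{\wedge G/K}\to R$.
\end{proof}

Suppose now that $A$ is $K(m)$-local. The norm equivalence gives an integration map
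\[ \textstyle\int_Y:A^Y\simeq L_{K(m)}(A\wedge Y_+)\longrightarrow A \]
(see \cite{Strickland-dual}). Applying $L(R\wedge-)$, we obtain $\int_Y:\cB(Y)\to\bB$. For a transitive subgroup $K\le\Sigma_k$ we put
\begin{equation}\label{eq:U}
U^K(x)=\int_{B\Sigma_k}e_KP_k(x).
\end{equation}
By Lemma~\ref{lem:components}(2), this operation is induced by a natural map of spectra $U^K:\bB\to\bB$.

\section{Hecke operators in $\bB$-theory}\label{sec:B}

In this section and the next, $A$ is a $K(m)$-local commutative $E$-algebra. We first construct the action of $\Gamma_m$. We then separate the connected and \'etale parts of the Hecke operators.

\subsection{The action of $\Gamma_m$}

For a finite groupoid $Y$, the $E$-module $L_{K(m)}(E\wedge Y_+)$ is finite, with dual $E^Y$ \cite[\S8]{HS}. Hence $A^Y\simeq E^Y\wedge_EA$, and therefore
\begin{equation}\label{eq:kunneth}
\cB(Y)^X\simeq E^Y\wedge_E\bB^X,
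\end{equation}
compatibly with restrictions and transfers. In particular, $P_k$ takes values in $E^0(B\Sigma_k)\otimes\bB^0(X)$. Reducing modulo transfers, we obtain a ring homomorphism
\[ \psi_k:\bB^0(X)\longrightarrow\cO_k\otimes\bB^0(X). \]

\begin{theorem}\label{thm:action}
The maps $\psi_k$ make $\bB^0(X)$ a $\Gamma_m$-algebra, naturally in $R$, $A$ and $X$, and $\ch$ is a map of $\Gamma_m$-algebras. The resulting action of $\cH_m$ on $\bB_{n,m}^0(X)$ commutes with $\mathbb G_n\times\mathbb G_m$.
\end{theorem}

\begin{proof}
Naturality and compatibility with $\ch$ hold by construction, and $\psi_1$ is the identity. We have to check the composition law.

Let $\alpha:\cO_k\to E^0$ and $\beta:\cO_l\to E^0$ be functionals, and put $Y=B\Sigma_l$. We realize $\beta$ by an $E$-module map $E^Y\to E$. Its $k$th smash power gives
\[ \beta^{\wr k}:E^{Y\wr\Sigma_k}\simeq\big((E^Y)^{\wedge_Ek}\big)^{h\Sigma_k}\longrightarrow E^{B\Sigma_k}. \]
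This map is $E^{B\Sigma_k}$-linear, commutes with transfers from subgroups of $\Sigma_k$, and sends $P_k(a)$ to $P_k(\beta(a))$ for $a\in E^0(Y)$. We extend it to $\cB^X$ by \eqref{eq:kunneth}.

Write $P_l(x)=\sum_ia_ix_i$ with $a_i\in E^0(Y)$ and $x_i\in\bB^0(X)$, so that $\beta x=\sum_i\beta(a_i)x_i$. By \eqref{eq:power}, we have modulo transfers
\[ \beta^{\wr k}(\res\,P_{kl}(x))=\beta^{\wr k}P_k\Big(\sum_ia_ix_i\Big)\equiv\sum_iP_k(\beta(a_i))P_k(x_i)\equiv P_k(\beta x). \]
Thus $\alpha(\beta x)$ is the value on $P_{kl}(x)$ of the functional $\alpha\circ\beta^{\wr k}\circ\res$ on $E^0(B\Sigma_{kl})$.

The same computation applies to $\underline{A'}$, where $A'$ is the free $K(m)$-local commutative $E$-algebra on a class of degree $0$. A functional is determined by its operation on that class. Hence $\alpha\circ\beta^{\wr k}\circ\res$ is the product $\alpha\beta$ in $\Gamma_m$.

Finally, $\mathbb G_n\times\mathbb G_m$ acts on the pair $(E_n,E)$ by maps of commutative ring spectra \cite{GH}, so it commutes with $P_k$. It acts diagonally on $E^0(B\Sigma_k)\otimes\bB_{n,m}^0(X)$, and the functionals $\tT_M$ are equivariant.
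\end{proof}

\subsection{Split points}

Put $\bA=LE$ and $I=(p,u_1,\dots,u_{n-1})$. Then $\bA^0=E^0[u_n^{-1}]^\wedge_I$. This ring is $p$-torsion-free, and $\bA^0/I$ is a domain. By Theorem~\ref{thm:action}, $\bA^0\to\bB^0(X)$ is a map of $\Gamma_m$-algebras.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item The map $\inc:E_n\to\bB_{n,m}$ has a retraction.
\item If $\pi_*A$ is flat over $E^0$, then $\pi_*LA\to\pi_*\bB(E_n,A)$ is injective, and its target is $p$-torsion-free.
\item If $R$ is an $E_n$-algebra and $\pi_*R$ is flat over $E_n^0$, then $\pi_*\bB(R,E)$ is $p$-torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
By Landweber exactness, $E_n\wedge E$ is even, and $J=\pi_0(E_n\wedge E)$ is flat over both $E_n^0$ and $E^0$. The ideal $IJ$ is generated by the maximal ideal of $E_n^0$. The quotient $J/I$ is nonzero because $K(n)_*E\ne0$, and $u_n$ is invertible in it.

On an $E_n$-module with flat homotopy, $L$ completes the homotopy at the maximal ideal, and the result is the completion of a free module (\cite[Appendix~A]{HS}, \cite[\S3]{Rezk-cong}). This proves both torsion-freeness assertions. It also proves (1), since $1$ is part of a basis of $J/I$ over the residue field of $E_n^0$.

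The map in (2) is the limit over $i$ of the maps
\[ \bA^0/I^i\otimes\pi_*A\longrightarrow J/I^i\otimes\pi_*A. \]
The map $\bA^0/I\to J/I$ is injective, being a flat map from a domain to a nonzero ring. By flatness and the $I$-adic filtration, so is $\bA^0/I^i\to J/I^i$. Injectivity is preserved by tensoring with $\pi_*A$ and by passing to the limit.
\end{proof}

Let $\bG^0$ be the $p$-divisible group of the formal group of $\bA$. It has height $n$, and $\operatorname{Spec}\bA^0(BH^*)=\Hom(H,\bG^0)$. By Lemma~\ref{lem:components}(1),
\[ \bA^0(BH^*)=e_1\big(\bA^0\otimes E^0(BH^*)\big). \]
So $\bG^0[p^r]$ is open and closed in the base change of $\bG[p^r]$ to $\bA^0$. It is infinitesimal modulo $I$.

\begin{definition}
A \emph{split point} of an $\bA^0$-algebra $Q$ is a ring homomorphism $s:Q\to S$ to a $\mathbb Q$-algebra, together with an isomorphism $s^*\bG\cong\Lambda^m$ which carries $s^*\bG^0$ onto $V$.
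\end{definition}

Over $Q[1/p]$ both $p$-divisible groups are \'etale, so such isomorphisms form a torsor under a profinite group. Hence every $p$-torsion-free $\bA^0$-algebra has an injective split point.

\begin{lemma}\label{lem:points}
Let $s$ be a split point of $\bA^0$, and let $H\le\Lambda^m$ be a finite subgroup.
\begin{enumerate}
\item For $K\le H^*$, the value $\chi_H(e_K)$ is $1$ if $K=(H\cap V)^\perp$, and $0$ otherwise.
\item Under \eqref{eq:quotient}, $(s/H)^*\bG^0$ corresponds to $(V+H)/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The idempotent $e_1$ cuts out $\Hom(H,\bG^0)$. Thus $\chi_H(e_1)$ is $1$ if $H\le V$, and $0$ otherwise. Apply this to $K^\perp\le H$, whose dual is $H^*/K$. By \eqref{eq:idempotent}, the sum $\sum_{K'\le K}\chi_H(e_{K'})$ is $1$ if $K\ge(H\cap V)^\perp$, and $0$ otherwise. The assertion follows by induction on $|K|$.

(2) Let $k=|H|$, and consider the universal isogeny $\bG\to\psi_k^*\bG$ over the $I$-adically complete ring $\cO_k\otimes\bA^0$. The preimage of $\psi_k^*\bG^0[p^r]$ in $\bG^0[p^r]$ is open and closed, and contains the identity section. It is therefore everything, because $\bG^0[p^r]$ is infinitesimal modulo $I$. Hence $(V+H)/H\subset(s/H)^*\bG^0$. At each geometric point both groups are isomorphic to $\Lambda^n$, so they are equal.
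\end{proof}

\subsection{Connected and \'etale Hecke operators}

Put $\Gamma_{\bA}=\bA^0\otimes\Gamma_m$. Its elements act on $\bB^0(X)$, have weights at split points, and are determined by their weights at one injective split point.

For $\alpha:\cO_k\to E^0$ and $b\in\bA^0$, the operator $x\mapsto\alpha(bx)$ is given by the functional $\alpha(\psi_k(b)\cdot-)\in\Gamma_{\bA}$, whose weights are $\alpha(s,H)\cdot(s/H)(b)$. It follows that the composite of the operators attached to $\gamma,\delta\in\Gamma_{\bA}$ is attached to an element $\gamma\delta\in\Gamma_{\bA}$. This element does not depend on $R$, $A$ or $X$, and its weights are given by \eqref{eq:convolution}.

For a finite abelian $p$-group $M$ we define
\[ \tT^{\mathrm c}_M=\tT_M(e_1\cdot-)\in\Gamma_{\bA},\qquad U_M=U^{M^*},\qquad U_j=U_{(\bZ/p)^j}. \]
Here $M^*$ is a subgroup of $\Sigma_{|M|}$ by the regular representation, and $U^{M^*}$ is the stable operation \eqref{eq:U}.

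\begin{proposition}\label{prop:operators}
\begin{enumerate}
\item The weight of $\tT^{\mathrm c}_M$ at $H$ is $1$ if $H\cong M$ and $H\le V$, and $0$ otherwise. If $R$ is an $E_n$-algebra and $M$ has rank at most $n$, then $\tT^{\mathrm c}_M$ is the height $n$ Hecke operator of the $E_n$-algebra $\bB$.
\item The operation $U_M$ is given by an element of $\Gamma_{\bA}$. Its weight at $H$ is $1/|M|$ if $H\cong M$ and $H\cap V=0$, and $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=|M|$.

(1) The weights are given by Lemma~\ref{lem:points}(1). By Lemma~\ref{lem:components}(1), both operators are obtained by applying a functional on $\bB_{n,m}^0(B\Sigma_k)$ to the power operation of $\bB$. Over $\bB_{n,m}^0$, the group $\bG^0$ and the $p$-divisible group of $E_n$ are both identified with that of $\bB_{n,m}$. At a split point, both functionals are therefore the sum, over the subgroups $H\le V$ isomorphic to $M$, of restriction to $BH^*$ followed by evaluation at $H\hookrightarrow\bG^0$. They are equal because $\bB_{n,m}^0$ has an injective split point.

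(2) The operation $U_M$ is given by the functional $\int_{B\Sigma_k}e_{M^*}\cdot-$ on $\bA^0\otimes E^0(B\Sigma_k)$. The character formula for integration \cite{Strickland-dual,Ganter} reads
\[ s\Big(\int_{B\Sigma_k}z\Big)=\sum_{[\phi]}\frac{\chi_H(z|_{BH^*})}{|Z(\phi)|}. \]
The sum runs over conjugacy classes of homomorphisms $\phi:\bZ_p^m\to\Sigma_k$. Here $Z(\phi)$ is the centralizer, and $H\le\Lambda^m$ is dual to the image of $\phi$.

By \eqref{eq:idempotent} and Lemma~\ref{lem:points}(1), the value of $e_{M^*}$ at $\phi$ is $1$ if $(H\cap V)^\perp\le H^*$ is conjugate in $\Sigma_k$ to $M^*$, and $0$ otherwise. A transitive abelian subgroup is its own centralizer. So the condition holds exactly when $\phi$ is transitive, $H\cong M$ and $H\cap V=0$.

Conjugacy classes of transitive $\phi$ correspond bijectively to subgroups $H$ of order $k$, and their centralizers have order $k$. Thus at a split point our functional is $k^{-1}\sum\chi_H$, summed over the $H$ in the statement. In particular it annihilates transfers, and so lies in $\Gamma_{\bA}$.
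\end{proof}

\section{Comparison of Hecke operators}\label{sec:comparison}

In this section we compare the Hecke operators of heights $m$ and $n$, first on classes coming from $R$ and then on all classes. We apply the second comparison to the logarithm.

\subsection{Restriction to height $n$}

Let $M$ and $N$ be finite abelian $p$-groups of ranks at most $m$ and $n$. Choose a subgroup $N_0\le V$ isomorphic to $N$, and put
\[ a(M,N)=\big|\{H\le\Lambda^m\mid H\cong M,\ H\cap V=N_0\}\big|. \]
This number does not depend on $N_0$, since $\mathrm{Aut}(V)\subset\mathrm{Aut}(\Lambda^m)$ acts transitively on the possible choices. We define an additive map $\omega:\cH_m\to\cH_n$ by
\[ \omega[M]=\sum_{[N]}a(M,N)[N]. \]

\begin{theorem}\label{thm:comparison}
Let $R$ be a $K(n)$-local commutative $E_n$-algebra. For $T\in\cH_m$ and $r\in R^0(X)$ we have
\[ T\cdot\inc(r)=\inc(\omega(T)\cdot r). \]
\end{theorem}

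\begin{proof}
By \eqref{eq:cotensor} and naturality, we may assume that $X$ is a point, that $A=E$, and that $R$ is free on the class $r$. Then $\pi_*R$ is the completion of a free $E_n^0$-module \cite[Proposition~3.17]{Rezk-cong}, hence flat. By Lemma~\ref{lem:flat}(3), $\bB^0$ has an injective split point $s$.

Put $x=\inc(r)$. For a finite subgroup $H\le\Lambda^m$, let $K=(H\cap V)^\perp$, and let $q:H^*\to H^*/K=(H\cap V)^*$ be the quotient map. Lemmas~\ref{lem:points}(1) and~\ref{lem:components}(3) give
\begin{equation}\label{eq:key}
\begin{split}
(s/H)(x)&=(\chi_H\otimes s)\big(e_KN^{H^*}(x)\big)\\
&=(\chi_H\otimes s)\big(e_K\,q^*N^{H^*/K}(x)\big)=\big(s/(H\cap V)\big)(x).
\end{split}
\end{equation}
Summing over the subgroups $H\cong M$, we obtain $\tT_Mx=\sum_{[N]}a(M,N)\,\tT^{\mathrm c}_Nx$. The theorem follows from Proposition~\ref{prop:operators}(1), since $\inc$ is a map of $K(n)$-local commutative $E_n$-algebras.
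\end{proof}

\begin{theorem}\label{thm:omega}
The map $\omega$ is a surjective ring homomorphism, and
\[ \omega(F_m(t))=F_n(t)\prod_{i=n}^{m-1}(1-p^it). \]
Its kernel is generated by elements $T_j-\lambda_j$, $n<j\le m$, where $\lambda_j$ is an integral linear combination of $1,T_1,\dots,T_n$. The map $\inc$ embeds $E_n^0(X)$ as an $\cH_m$-submodule of $\bB_{n,m}^0(X)$, and the annihilator of $E_n^0(\CP)$ is $\ker\omega$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flat}(1) and Theorem~\ref{thm:comparison}, $E_n^0(X)$ is a submodule on which $T$ acts as $\omega(T)$. Lemma~\ref{lem:faithful} at height $n$ then shows that $\omega$ is a ring homomorphism, and that $\ker\omega$ is the annihilator of $E_n^0(\CP)$.

Fix $N_0\le V[p]$ of rank $a$. Subgroups $H\le\Lambda^m[p]$ of rank $a+b$ with $H\cap V=N_0$ correspond to $b$-dimensional subspaces of $\Lambda^m[p]/N_0$ which meet $V[p]/N_0$ trivially. Counting these gives
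\begin{equation}\label{eq:omega}
\omega(T_j)=\sum_{a+b=j}p^{b(n-a)}\binom{m-n}{b}_{\!p}T_a\qquad(0\le a\le n),
\end{equation}
where $\binom{m-n}{b}_p$ is the Gaussian binomial coefficient. Since $\binom{a+b}2=\binom a2+\binom b2+ab$, we obtain
\[ \omega(F_m(t))=F_n(t)\sum_b(-1)^bp^{\binom b2}\binom{m-n}{b}_{\!p}(p^nt)^b. \]
The Gaussian binomial theorem identifies the last factor with $\prod_{i=n}^{m-1}(1-p^it)$.

For $j\le n$, formula \eqref{eq:omega} is unitriangular. Hence $\omega$ maps the span of $1,T_1,\dots,T_n$ isomorphically onto the corresponding span in $\cH_n$, and it maps $\bZ[T_1,\dots,T_n]$ isomorphically onto $\cH_n$. For $j>n$, let $\lambda_j$ be the element of the first span with $\omega(\lambda_j)=\omega(T_j)$. Then the $T_j-\lambda_j$ generate the kernel.
\end{proof}

\begin{remark}
For $m=n+1$, the map $\omega$ is the one in \cite[\S4]{Torii}, and the operators on $\bB_{n,n+1}^0(X)$ agree with those constructed there. Indeed, the ring operations of \cite[\S3]{Torii} are characterized on coefficients by their composites with $\ch$ and $\inc$ on a point and on $\CP$. They are then extended to all spaces by multiplicativity and limits. By Theorem~\ref{thm:action} and \eqref{eq:key}, our norms have the same composites. Unlike \cite{Torii}, we do not use a description of $E_n^0(X)$ as a ring of $\mathbb G_m$-invariants.
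\end{remark}

\subsection{Factorization of the Hecke polynomial}

We put
\[ F^{\mathrm c}(t)=\sum_{a=0}^n(-1)^ap^{\binom a2}\,\tT^{\mathrm c}_{(\bZ/p)^a}\,t^a,\qquad
F^{\mathrm{et}}(t)=\sum_{b=0}^{m-n}(-1)^bp^{\binom b2}U_b\,(pt)^b. \]
If $R$ is an $E_n$-algebra, then $F^{\mathrm c}(t)$ acts as $F_n(t)$, by Proposition~\ref{prop:operators}(1).

\begin{theorem}\label{thm:factor}
We have $F_m(t)=F^{\mathrm{et}}(t)F^{\mathrm c}(t)$ in $\Gamma_{\bA}[t]$, and hence as operators on $\bB^0(X)$.
\end{theorem}

\begin{proof}
We use \eqref{eq:convolution}, Lemma~\ref{lem:points}(2) and Proposition~\ref{prop:operators}. They show that the weight of $p^bU_b\,\tT^{\mathrm c}_{(\bZ/p)^a}$ at $H'$ is the number of subgroups $H\le H'$ such that
\[ H\cong(\bZ/p)^b,\quad H\cap V=0,\quad H'/H\cong(\bZ/p)^a,\quad H'\le V+H. \]
For such an $H$ we have $H'=H\oplus(H'\cap V)$. So the weight vanishes unless $H'\cong(\bZ/p)^{a+b}$ and $H'\cap V$ has rank $a$. In that case it is $p^{ab}$, the number of complements of $H'\cap V$ in $H'$.

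Each elementary abelian subgroup $H'$ thus occurs for exactly one pair $(a,b)$, and this pair has $a\le n$ and $b\le m-n$. Its weight in $F^{\mathrm{et}}(t)F^{\mathrm c}(t)$ is
\[ (-1)^{a+b}p^{\binom a2+\binom b2+ab}\,t^{a+b}=(-1)^{a+b}p^{\binom{a+b}2}\,t^{a+b}. \]
This is also its weight in $F_m(t)$. All other subgroups have weight $0$ on both sides.
\end{proof}

\subsection{Logarithms}

The Bousfield--Kuhn functor, from pointed spaces to spectra, factors $L_{K(h)}$ through $\Omega^\infty$. It yields the logarithm $\ell_h:\gl A\to L_{K(h)}A$, which is natural in $A$ and compatible with cotensors by spaces \cite[\S3]{Rezk-log}.

Let $A'$ be a $K(h)$-local commutative $E_h$-algebra. Rezk's formula \cite[Theorem~1.11]{Rezk-log} states that
\[ \ell_h(x)=\sum_{i\ge1}(-1)^{i-1}\frac{p^{i-1}}{i}\theta(x)^i,\qquad
1+p\,\theta(x)=\prod_{j=0}^h\ \prod_{\substack{H\le\Lambda^h[p]\\|H|=p^j}}\psi_H(x)^{(-1)^jp^{(j-1)(j-2)/2}}. \]
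Here $\theta$ is a natural operation with $\theta(1)=0$, and $\psi_H$ is the ring operation attached to $H$ over the ring of Drinfeld level structures. Rezk states the formula for $E_h^0(X)$. His proof identifies the class in the completed $E_h$-homology of $\Omega^\infty\bS$ which represents $\ell_h$, so it applies to every $A'$.

Let $\epsilon\in\pi_1A'$, regarded as a reduced class in $A'^0(S^1)$. Products of reduced classes vanish, so the formula gives
\begin{equation}\label{eq:rezk}
p\,\ell_h(1+\epsilon)=\big(pF_h(1/p)\big)\,\epsilon.
\end{equation}
Note that $pF_h(1/p)$ lies in $\cH_h$.

\begin{theorem}\label{thm:log}
Let $\mathcal U=\sum_{j=0}^{m-n}(-1)^jp^{\binom j2}U_j:LA\to LA$. Then $\ch\circ\ell_m$ and $\mathcal U\circ\ell_n$ are homotopic maps of spectra $\gl A\to LA$.
\end{theorem}

\begin{proof}
Let $\delta_A$ be their difference. Its target is $K(n)$-local. By the Bousfield--Kuhn functor, it is therefore enough to show that $\Omega^\infty\Sigma^{-1}\delta_A$ is null. This means that $\delta_A$ induces zero on $\pi_1((-)^X)$ for every space $X$.

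By \eqref{eq:cotensor}, the induced map is $\pi_1\delta_{A^X}$ followed by $\pi_1L(A^X)\to\pi_1(LA)^X$. Hence it suffices to show that $\delta_A(1+\epsilon)=0$ for all $A$ and all $\epsilon\in\pi_1A$. By naturality we may take $A$ to be free on $\epsilon$.

Then $\pi_*A$ is the completion of a free $E^0$-module \cite[Proposition~3.17]{Rezk-cong}, and so it is flat. By Lemma~\ref{lem:flat}(2), we may check the equality in the $p$-torsion-free group $\pi_1\bB(E_n,A)$. We have $F^{\mathrm{et}}(1/p)=\mathcal U$. Theorem~\ref{thm:factor} and \eqref{eq:rezk}, applied to $A$ and to $\bB(E_n,A)$, give in that group
\[ p\,\ell_m(1+\epsilon)=\big(pF_m(1/p)\big)\epsilon=\mathcal U\big(pF_n(1/p)\big)\epsilon=p\,\mathcal U\ell_n(1+\epsilon). \]
Dividing by $p$ completes the proof.
\end{proof}

\section{Hecke operators for general commutative ring spectra}\label{sec:general}

In this section $A$ is any $K(m)$-local commutative ring spectrum, and $R$ is arbitrary. We compare the symmetric powers and Hecke operators of \cite{Ganter} at the two heights.

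On $\bB^0(X)$ we put $\sigma^{(m)}_l=\int_{B\Sigma_l}P_l$. This operation extends the $l$th symmetric power on $A^0(X)$. The $K(n)$-local ring spectrum $\bB$ also has its own symmetric powers $\sigma^{(n)}_l$, defined by its own power operations and $K(n)$-local integration. For $h=n,m$, the Hecke operators are defined by the logarithmic derivative
\[ \sum_{l\ge1}\tT^{(h)}(l)(x)\,t^l=t\frac{d}{dt}\log\sum_{l\ge0}\sigma^{(h)}_l(x)\,t^l. \]
For Morava $E$-theory, $\tT^{(h)}(p^r)$ is the sum of the $\tT_M$ with $|M|=p^r$ \cite{Ganter}.

Let $\tau_k$ be the sum of the idempotents $e_K$ over the conjugacy classes of transitive subgroups $K\le\Sigma_k$. We put
\[ U(k)=\int_{B\Sigma_k}\tau_kP_k. \]
By \eqref{eq:U}, this operation is induced by a map of spectra.

\begin{theorem}\label{thm:general}
For $x\in\bB^0(X)$ we have
\[ \sum_{l\ge0}\sigma^{(m)}_l(x)\,t^l=\prod_{k\ge1}\ \sum_{a\ge0}\sigma^{(n)}_a(U(k)x)\,t^{ka}. \]
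Consequently,
\[ \tT^{(m)}(l)=\sum_{k\mid l}k\,\tT^{(n)}(l/k)\circ U(k). \]
If $x$ comes from $R^0(X)$, then $U(k)x=U(k)(1)\cdot x$.
\end{theorem}

The proof uses three standard properties of integration. It is compatible with transfers, it can be computed by integrating first along the fibres of a fibration, and it is symmetric monoidal for products of groupoids. These all express that $Y\mapsto(L_{K(m)}\bS)^Y$ is a symmetric monoidal functor on spans of finite groupoids \cite{Harpaz}.

\begin{lemma}\label{lem:wreath}
Let $Y=BG$, and let $q:Y\wr\Sigma_a\to B\Sigma_a$ be the projection. For $y\in\pi_0\cB(Y)^X$ we have
\[ \int_{Y\wr\Sigma_a}q^*(e_1)\,P_a(y)=\sigma_a^{(n)}\Big(\int_Yy\Big). \]
\end{lemma}

\begin{proof}
The $G^a$-fixed points of $\cB_{Y\wr\Sigma_a}$ form an $L$-local $\Sigma_a$-spectrum with underlying spectrum $\cB(Y^a)$. By Lemma~\ref{lem:split},
\[ q^*(e_1)\,\cB(Y\wr\Sigma_a)\simeq\cB(Y^a)^{h\Sigma_a}\simeq L\big(\cB(Y^a)_{h\Sigma_a}\big). \]
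The inclusion of this summand is induced by the norm map $(A^{Y^a})_{h\Sigma_a}\to A^{Y\wr\Sigma_a}$. The composite of this norm map with $\int_{Y\wr\Sigma_a}$ is induced by the invariant map $\int_{Y^a}$. Hence on this summand $\int_{Y\wr\Sigma_a}$ is the composite
\[ \cB(Y^a)^{h\Sigma_a}\longrightarrow\bB^{B\Sigma_a}\longrightarrow\bB \]
of $(\int_{Y^a})^{h\Sigma_a}$ with $K(n)$-local integration.

The class $q^*(e_1)P_a(y)$ is the image of $y^{\wedge a}$ under the equivariant external product $\cB(Y)^{\wedge a}\to\cB(Y^a)$ given by the multiplications of $A$ and $R$. For $\underline A$ this holds by definition. For $\overline R$ it holds because the relevant structure map is inflated from $\Sigma_a$, where its underlying Borel map is the multiplication. Since integration is symmetric monoidal, $(\int_{Y^a})^{h\Sigma_a}$ sends this class to the $a$th power operation of $\bB$ applied to $\int_Yy$. This proves the lemma.
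\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\lambda=(a_k)$ range over the sequences of nonnegative integers with $\sum ka_k=l$. The group $G_\lambda=\prod_k\Sigma_k\wr\Sigma_{a_k}$ is the stabilizer in $\Sigma_l$ of a partition with $a_k$ blocks of size $k$. Let $\varepsilon_\lambda$ be the sum of the $e_K$ over the conjugacy classes of subgroups $K\le G_\lambda$ whose orbits are exactly these blocks.

We claim that
\[ \sum_\lambda\mathrm{tr}_{G_\lambda}^{\Sigma_l}(\varepsilon_\lambda)=1. \]
Indeed, the $K$-component of the left side is a transfer along the $W_{\Sigma_l}K$-set of all $K$-invariant partitions. The class being transferred is $1$ at the partition into $K$-orbits, which is a fixed point, and $0$ elsewhere. This proves the claim.

By \eqref{eq:phi} and \eqref{eq:power}, we have external product decompositions
\[ \varepsilon_\lambda=\prod_kq^*(e_1)P_{a_k}(\tau_k),\qquad \res\,P_l(x)=\prod_kP_{a_k}(P_k(x)). \]
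Using the claim, Frobenius reciprocity and Lemma~\ref{lem:wreath}, we obtain
\begin{align*}
\sigma_l^{(m)}(x)&=\sum_\lambda\int_{BG_\lambda}\varepsilon_\lambda\,\res\,P_l(x)\\
&=\sum_\lambda\prod_k\int_{B(\Sigma_k\wr\Sigma_{a_k})}q^*(e_1)\,P_{a_k}\big(\tau_kP_k(x)\big)
=\sum_\lambda\prod_k\sigma^{(n)}_{a_k}(U(k)x).
\end{align*}
This is the product formula, and its logarithmic derivative is the formula for $\tT^{(m)}(l)$. The last assertion follows from Lemma~\ref{lem:components}(2) and the linearity of integration.
\end{proof}

\begin{remark}
For $A=E$, the proof of Proposition~\ref{prop:operators}(2) shows that $p^jU(p^j)(1)$ is the number of subgroups of $\Lambda^m$ of order $p^j$ which meet $V$ trivially. If $m=n+1$, this number is $p^{nj}$. Theorem~\ref{thm:general} then gives the formula
\[ \tT^{(n+1)}(p^r)=\sum_{s=0}^rp^{(r-s)n}\,\tT^{(n)}(p^s) \]
on $E_n^0(X)$, which was proved in \cite[\S4]{Torii}.
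\end{remark}

\end{document}
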